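\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mi}{\mathrm i}
\newcommand{\I}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\sC}{\mathsf C}
\newcommand{\vs}{\varsigma}
\newcommand{\Oe}{\Omega^{\eps}}
\newcommand{\vb}{v_{\rm b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Err}{Err}

\title{The Sound-Soft Limit of Finite Bubbly Crystals at Resonant Band-Edge Detunings}
\author{Claude}
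\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study scattering by an $\eps$-periodic array of reflection-symmetric bubbles of contrast $\eps^2$ in a bounded Lipschitz domain, at frequencies within $O(\eps^2)$ of the top of the first Bloch band. Ammari, Du, Fu, Jing and Melcher proved that the array behaves as a sound-soft obstacle when the rescaled detuning avoids the spectrum of an effective Dirichlet operator. We show that all their exterior estimates hold at every detuning if the boundary normal is almost nowhere parallel to a lattice axis. For a cube, convergence can fail at every effective eigenvalue. The reason is that resonances occupy windows of width $O(\eps^2)$ in the detuning, while an oblique boundary shifts them upward by order $\eps$. We also improve the nonresonant interior bound from $O(\eps^{1/2})$ to the optimal $O(\eps)$. If the normal is almost everywhere irrational, as for a ball, then at every detuning the interior field tends to zero and the far-field error is of exact order $\eps$.
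\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gas bubble in a liquid resonates at a wavelength far larger than its diameter. In a periodic array this resonance spreads into a low-frequency band followed by a gap \cite{AFLYZ}. Near the top of the band the field changes sign from cell to cell, and its envelope solves an elliptic equation whose coefficients are the curvatures of the band \cite{ALZ}.

Ammari, Du, Fu, Jing and Melcher \cite{ADFJM} determined how a finite piece of such a crystal scatters. Their array consists of the cells of size $\eps$ that fit in a Lipschitz domain $\Omega$. The contrast is $\eps^2$, and the frequency is $\omega_{*,\eps}-\tau\eps^2+O(\eps^4)$, where $\omega_{*,\eps}$ is the band edge. The envelope is governed by a Dirichlet operator $L_D$ at a spectral parameter $\sigma$ proportional to $\tau$. For $\sigma\notin\spec(L_D)$, their Theorem~2.1 states that the exterior field is within $O(\eps)$ of the sound-soft field and that the interior field is $O(\eps^{1/2})$ in $L^2$. The hypothesis on $\sigma$ is natural: in one dimension they find Fabry--P\'erot transmission at the excluded values.

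In this paper we treat the excluded values in dimensions two and three. The answer depends on how the boundary lies relative to the lattice. If the normal is almost nowhere parallel to a coordinate axis, the exterior estimates hold for every $\tau$, with no loss in the rate. For a cube aligned with the lattice they can fail at every eigenvalue of $L_D$. For an arbitrary Lipschitz domain we give a necessary and sufficient condition for convergence in terms of the capacitance matrix. We also obtain the optimal interior bounds.

The proof compares two scales. Let $\lambda_j^\eps$ be the eigenvalues of the rescaled capacitance matrix, which tend to the eigenvalues $\lambda_j$ of $L_D$. We first show that the sound-soft approximation breaks down within $O(\eps^2)$ of each $\lambda_j^\eps$, and only there. We then show that an oblique boundary forces
\[
 \lambda_j^\eps\ge\lambda_j+c\eps .
\]
Thus the resonances approach $\lambda_j$ too slowly for their windows to cover it. This agrees with the upward displacement of the peaks computed for a disk in \cite[Section~7]{ADFJM}. The sign has two sources. The rescaled capacitance matrix exceeds the nearest-neighbor discretization of $L_D$, with exactly the effective coefficients, by a term comparable to the squared norm of the second differences. Moreover, the volume lost by discarding incomplete cells is at least the volume gained through the lattice edges that leave the array.

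We mention the closest earlier work. Sound-soft limits for clusters of vanishing volume fraction appear in \cite{ACCS}. After \cite{ADFJM}, a lower bound by a multiple of the lattice Laplacian was used for disordered crystals in \cite{AFJQU}, and a different finite array was homogenized, again at nonexceptional detunings, in \cite{AL}. In classical periodic homogenization, first-order eigenvalue corrections and their sensitivity to rational facets are studied in \cite{MV,Pr,Zh}; here we need the sign of such a correction, on a Lipschitz domain. From \cite{ADFJM} we take the splitting into bubble averages and a zero-mean part, and the observation that the band-edge cell function vanishes on the cell boundary. We also use Savar\'e's translation method \cite{Sa}, the averaging and interpolation method for difference operators \cite{Po,We}, Thomson's principle for flows, and a reduction in the spirit of $R$-matrix theory \cite{WE}.

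Section~\ref{s:main} states the results. Section~\ref{s:prelim} proves the comparison for the capacitance matrix and collects the boundary estimates. Section~\ref{s:reform} reduces the scattering problem to this matrix, and Section~\ref{s:spec} studies its low eigenvalues and eigenvectors. The proofs are completed in Section~\ref{s:proof}, except for two examples, which are in Appendix~\ref{s:app}.

\section{Problem setup and main results}\label{s:main}

\subsection{Problem setup}

Let $d\in\{2,3\}$ and $Y=(-\frac12,\frac12)^d$. Let $D\Subset Y$ be a Lipschitz domain invariant under the $d$ coordinate reflections. Let $\Omega$ be a bounded Lipschitz domain with connected exterior and outer normal $\nu$. Set
\[
 \I=\{n\in\Z^d:\eps(n+\overline Y)\subset\Omega\},\qquad D_\eps=\eps(D+\I).
\]
The cells indexed by $\I$ are called retained. The wave speeds $\vb$ inside and $v$ outside the bubbles are fixed, and the density contrast is $\delta=\eps^2$. For a frequency $\omega>0$ put $k=\omega/v$ and $s=\omega^2/\vb^2$. The total field with incident direction $\theta\in\Sp$ is the unique $H^1_{\rm loc}$ solution of
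\begin{equation}\label{e:pde}
 \nabla\cdot a_\eps\nabla u_\eps+s\,b_\eps u_\eps=0\ \text{ in }\R^d,\qquad u_\eps-e^{\mi k\theta\cdot x}\ \text{outgoing}.
\end{equation}
Here $a_\eps=b_\eps=\eps^{-2}$ in $D_\eps$, while $a_\eps=1$ and $b_\eps=\vb^2/v^2$ elsewhere. We write $\widehat u_k$ for the total field of the sound-soft obstacle $\Omega$, extended by zero. A superscript $\infty$ denotes the far-field pattern of the scattered part, that is, the coefficient of $|x|^{(1-d)/2}e^{\mi k|x|}$.

\subsection{The band edge and the capacitance matrix}

Let $\mathcal E$ be the space of $u\in H^1_{\rm loc}(\R^d)$ with $\nabla u\in L^2$, and with $u\in L^6$ if $d=3$. For $q\in\ell^2(\I)$, let $U_q$ minimize the Dirichlet integral in $\mathcal E$ subject to $U_q=q(n)$ on $D+n$ for $n\in\I$. The capacitance matrix $\sC$ is defined by
\[
 |D|\ip{\sC q}{q}=\int_{\R^d}|\nabla U_q|^2 .
\]
For the full lattice, $\sC$ is a Fourier multiplier with an analytic symbol $\widehat C^\alpha$ \cite[Section~3]{ADFJM}. With $M=(\pi,\dots,\pi)$, set
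\[
 c_M=\widehat C^M,\qquad A_{\rm eff}=-\tfrac12\nabla_\alpha^2\widehat C^M,\qquad L_D=-\nabla\cdot A_{\rm eff}\nabla ,
\]
where $L_D$ carries the Dirichlet condition on $\partial\Omega$. Write $(-1)^n=(-1)^{n_1+\dots+n_d}$ and $(S\phi)(n)=(-1)^n\phi(n)$, and define
\[
 T=c_M-S\sC S,\qquad L_\eps=\eps^{-2}T .
\]
The eigenvalues of $L_\eps$ and $L_D$, in increasing order and with multiplicity, are $\lambda_j^\eps$ and $\lambda_j$.

Let $\omega_{*,\eps}$ be the top of the first Bloch band of the infinite crystal. It equals $\omega_0+O(\eps^2)$ with $\omega_0=\vb\sqrt{c_M}$; see Lemma~\ref{l:edge}. Put $k_0=\omega_0/v$. We mainly consider
\begin{equation}\label{e:freq}
 \omega=\omega_{*,\eps}-\tau\eps^2+O(\eps^4),\qquad \sigma=2\omega_0\tau/\vb^2 ,
\end{equation}
with $\tau\in\R$ fixed. For a general frequency we define
\[
 s_*=\omega_{*,\eps}^2/\vb^2,\qquad \xi=s_*-s,\qquad \vs=\eps^{-2}\xi .
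\]
Then \eqref{e:freq} is equivalent to $\vs=\sigma+O(\eps^2)$.

\subsection{Main results}

We use two conditions on the boundary, the second stronger than the first:
\begin{itemize}
\item[(A)] $\nu(x)\notin\{\pm e_1,\dots,\pm e_d\}$ for almost every $x\in\partial\Omega$;
\item[(B)] $\nu(x)$ is not a real multiple of an integer vector, for almost every $x\in\partial\Omega$.
\end{itemize}
Condition (B) holds for all strictly convex domains and for almost every rotation of any Lipschitz domain.

Fix a ball $B_R\supset\overline\Omega$, a compact set $\mathcal K\subset\R^d\setminus\overline\Omega$ and an integer $n_0\ge0$. The four exterior errors of \cite[Theorem~2.1]{ADFJM} are collected in
\[
 \Err(\widehat u)=\|u_\eps-\widehat u\|_{L^2(B_R\setminus\overline\Omega)}+\eps^{1/2}\|u_\eps-\widehat u\|_{H^1(B_R\setminus\overline\Omega)}+\|u_\eps-\widehat u\|_{H^1(\mathcal K)}+\|u_\eps^\infty-\widehat u^\infty\|_{C^{n_0}(\Sp)} .
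\]
Throughout, $\eps$ is sufficiently small, and $c,C>0$ are independent of $\eps$ and $\theta$.

\begin{theorem}\label{t:main}
Assume \eqref{e:freq}.
\begin{itemize}
\item[(a)] If $\sigma\notin\spec(L_D)$, then $\Err(\widehat u_{k_0})\le C\eps$ and $\|u_\eps\|_{L^2(\Omega)}\le C\eps$.
\item[(b)] If $\sigma\in\spec(L_D)$ and \textup{(A)} holds, then $\Err(\widehat u_{k_0})\le C\eps$ and $\|u_\eps\|_{L^2(\Omega)}\le C$.
\item[(c)] If \textup{(B)} holds, the interior bounds in \textup{(a)} and \textup{(b)} improve to $o(\eps)$ and $o(1)$, uniformly in $\theta$. In particular, $u_\eps\to\widehat u_{k_0}$ in $L^2_{\rm loc}(\R^d)$ for every $\tau\in\R$.
\end{itemize}
\end{theorem}

The exterior estimate in (a) is due to \cite{ADFJM}. The next theorem shows that neither (A) nor (B) can be dropped, and that the far-field and interior rates are optimal.

\begin{theorem}\label{t:sharp}
\begin{itemize}
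\item[(a)] Let $\Omega=(-1,1)^d$. For every $\sigma\in\spec(L_D)$ there are periods $\eps\to0$ and frequencies satisfying \eqref{e:freq} along which $\sup_\theta\|u_\eps^\infty-\widehat u_{k_0}^\infty\|_{L^2(\Sp)}\ge c$.
\item[(b)] Assume \eqref{e:freq}. Suppose that \textup{(B)} holds, or that \textup{(A)} holds and $\sigma\notin\spec(L_D)$. Then $\liminf_{\eps\to0}\eps^{-1}\|u_\eps^\infty-\widehat u_{k_0}^\infty\|_{L^2(\Sp)}>0$ for every $\theta$.
\item[(c)] Assume \eqref{e:freq}. Let $\Omega=\{\sum|x_i|<1\}$ and $D=(-\frac12+\kappa,\frac12-\kappa)^d$, with $\kappa>0$ small and fixed. Then $\sup_\theta\|u_\eps\|_{L^2(\Omega)}$ is at least $c\eps$ if $\sigma\notin\spec(L_D)$, and at least $c$ if $\sigma\in\spec(L_D)$.
\end{itemize}
\end{theorem}

These results rest on the two scales described in the introduction. For a frequency with $d_\eps:=\dist(\vs,\spec L_\eps)>0$, set $\vs_+=\max(\vs,0)$ and
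\[
 \langle\vs\rangle=1+|\vs|,\qquad p=1+\frac{\vs_+}{d_\eps},\qquad \eta=\eps+\frac{\eps^2\vs_+^{3/2}}{d_\eps}.
\]

\begin{theorem}\label{t:unif}
Let $\Omega$ be arbitrary, and let $\omega$ range over a compact subset of $(0,\infty)$ containing a neighborhood of $\omega_0$.
\begin{itemize}
\item[(a)] There are $\eta_0,C>0$, independent of $\omega$, such that $\eta\le\eta_0$ implies
\[
 \Err(\widehat u_k)\le C\eta,\qquad \|u_\eps\|_{L^2(\Omega)}\le C\eps p\langle\vs\rangle^{-1/4}.
\]
\item[(b)] For each $j$ and each small $\eps$ there is a frequency with $|\vs-\lambda_j^\eps|\le C_j\eps^2$ at which
\[
 \int_{\Sp}\|u_\eps^\infty-\widehat u_k^\infty\|_{L^2(\Sp)}^2\,d\theta\ge4(2\pi/k)^{d-1}.
\]
\item[(c)] Fix $\tau$. The far fields converge to $\widehat u_{k_0}^\infty$, uniformly in $\theta$, for every choice of frequencies \eqref{e:freq} if and only if $\eps^{-2}\dist(\sigma,\spec L_\eps)\to\infty$.
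\end{itemize}
\end{theorem}

\begin{theorem}\label{t:shift}
If \textup{(A)} holds, then $c_j\eps\le\lambda_j^\eps-\lambda_j\le C_j\eps$ for each $j$ and all small $\eps$, with $c_j>0$.
\end{theorem}

\section{Preliminaries}\label{s:prelim}

We often work at unit scale, in $\Oe=\eps^{-1}\Omega$. Surface measure is $\cH$, and $\|\cdot\|_\partial$ is the norm of $L^2(\partial\Oe)$. We write $\Omega_t=\{x\in\Omega:\dist(x,\partial\Omega)<t\}$, and $\mathcal F$ for the union of all faces of the cells $n+Y$, $n\in\Z^d$.

Vectors in $\ell^2(\I)$ are extended by zero to $\Z^d$. Put
\[
 \nabla_i\phi(n)=\phi(n+e_i)-\phi(n),\qquad [\phi]_1^2=\sum_i\|\nabla_i\phi\|^2,\qquad [\phi]_2^2=\sum_{i,l}\|\nabla_i\nabla_l\phi\|^2 .
\]
The set $\I$ has diameter $O(\eps^{-1})$. Every point of $\partial\Oe$ is within bounded distance of a retained cell, and also of a site which lies outside $\I$ together with all its neighbors. Poincar\'e's inequality therefore gives, for fixed $L$,
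\begin{equation}\label{e:poinc}
 \eps\|\phi\|\le C[\phi]_1,\qquad \eps[\phi]_1\le C[\phi]_2,\qquad \sum_{\dist(n,\partial\Oe)\le L}|\phi(n)|^2\le C_L[\phi]_2^2 .
\end{equation}
Similarly, if $w\in\mathcal E$ has zero mean on each $D+n$, $n\in\I$, then
\begin{equation}\label{e:poinc2}
 \|w\|_{L^2(\{\dist(\cdot,\Oe)\le L\})}+\|w\|_\partial\le C_L\|\nabla w\|_{L^2}.
\end{equation}

\subsection{Properties of the capacitance matrix}

Let $V\in H^1_0(Y)$ equal $1$ on $D$ and be harmonic in $Y\setminus\overline D$. It is even in each variable. Its odd reflections in the faces form an $M$-quasiperiodic function that is harmonic off the bubbles, so $\int_Y|\nabla V|^2=|D|c_M$. The flux $h=-\partial_\nu V$ on $\partial Y$ is bounded, is positive on the open faces, and agrees on opposite faces. We extend $h$ periodically to $\mathcal F$, and $V$ by zero.

Write $(z,w)=\int\nabla z\cdot\nabla\overline w$, and let $\cZ$ be the Hilbert space of $z\in\mathcal E$ vanishing on $D+\I$. Given $\phi\in\ell^2(\I)$, put $q=S\phi$ and $V_\phi=\sum_nq(n)V(\cdot-n)$. For an edge $e=(n,n+e_i)$ of $\Z^d$, let $F_e$ be the face shared by its two cells, and set
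\[
 t_e=q(n)+q(n+e_i)=-(-1)^n\nabla_i\phi(n),\qquad \ell_\phi(w)=\sum_et_e\int_{F_e}h\overline w\,d\cH .
\]
Green's formula gives $(V_\phi,w)=-\ell_\phi(w)$ for $w\in\cZ$. Hence $U_q=V_\phi+z_\phi$, where $z_\phi\in\cZ$ solves $(z_\phi,w)=\ell_\phi(w)$ for all $w\in\cZ$. Since $(U_q,z_\phi)=0$, we obtain
\begin{equation}\label{e:Tz}
 |D|\ip{T\phi}{\phi}=(z_\phi,z_\phi).
\end{equation}
Let $\Gamma\phi$ be the common trace of $U_q$ and $z_\phi$ on $\partial\Oe$.

\begin{proposition}\label{p:comp}
The matrix $A_{\rm eff}$ is diagonal, with entries $A_i>0$. With $Q(\phi)=\sum_iA_i\|\nabla_i\phi\|^2$,
\begin{gather}
 Q(\phi)+c[\phi]_2^2\le\ip{T\phi}{\phi}\le Q(\phi)+C[\phi]_2^2,\label{e:comp}\\
 \|\Gamma\phi\|_\partial+\|\nabla z_\phi\|_{L^2(\R^d\setminus\Oe)}\le C[\phi]_2 .\label{e:trace}
\end{gather}
\end{proposition}

\begin{proof}
We may take $\phi$ real.

\emph{Step 1. Edge functions.} For $e=(n,n+e_i)$, let $B_e=Y+n+e_i/2$. Let $X_e$ be the space of functions in $H_0^1(B_e)$ that vanish on $D+\Z^d$. Define $\zeta_e\in X_e$ by requiring that
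\[
 \rho_e(w):=\int_{F_e}hw\,d\cH-(\zeta_e,w)
\]
vanish for $w\in X_e$. Then $\zeta_e\ge0$. We set $A_i=|D|^{-1}(\zeta_e,\zeta_e)>0$, and identify these numbers in Step~5.

The functional $\rho_e$ is bounded on $H^1(B_e)$, and it has two further properties. First, $\rho_e(w)\ge0$ if $w\ge0$. Indeed, $\min(w,N\zeta_e)\in X_e$ for all $N>0$, so
\[
 \rho_e(w)=\rho_e\big((w-N\zeta_e)_+\big)\ge-\int_{w>N\zeta_e}\big(\nabla\zeta_e\cdot\nabla w-N|\nabla\zeta_e|^2\big)\ge-\frac1{4N}\int_{B_e}|\nabla w|^2 .
\]
Second, if $w\in H^1$ has compact support and vanishes on $D+\Z^d$, then
\begin{equation}\label{e:cancel}
 \sum_n(-1)^n\rho_{(n,n+e_i)}(w)=0 .
\end{equation}
To see this, let $e=(0,e_i)$. The reflections in the faces of $B_e$ generate a group that preserves $h$ and $D+\Z^d$ and acts simply transitively on the boxes $B_e+n$. The sum in \eqref{e:cancel} is therefore $\rho_e(\sum_g(\det g)\,w\circ g)$. The argument of $\rho_e$ is odd across each face of $B_e$, so its restriction belongs to $X_e$.

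\emph{Step 2. An exact identity.} Put $Z=\sum_et_e\zeta_e\in\cZ$. Since $\zeta_{e'}=0$ on $F_e$ for $e'\ne e$, we have $\ell_\phi(Z)=|D|Q(\phi)$. Distinct boxes overlap only if their edges share an endpoint and have different directions $i\ne l$. In that case $(\zeta_e,\zeta_{e'})=-\rho_e(\zeta_{e'})=:-c_{il}$. The number $c_{il}$ is nonnegative by Step~1, and depends only on $i,l$ by symmetry. The two edges of direction $i$ at $n$ satisfy
\begin{equation}\label{e:tsum}
 t_{(n,n+e_i)}+t_{(n-e_i,n)}=(-1)^n\nabla_i^*\nabla_i\phi(n).
\end{equation}
Thus $(Z,Z)=|D|Q(\phi)-\sum_{i\ne l}c_{il}\|\nabla_i\nabla_l\phi\|^2$, and \eqref{e:Tz} becomes
\begin{equation}\label{e:ident}
 |D|\ip{T\phi}{\phi}=|D|Q(\phi)+\sum_{i\ne l}c_{il}\|\nabla_i\nabla_l\phi\|^2+\|\nabla(z_\phi-Z)\|_{L^2}^2 .
\end{equation}
We estimate the last term using $(z_\phi-Z,w)=\sum_et_e\rho_e(w)$ for $w\in\cZ$.

\emph{Step 3. The upper bound.} Write $w=\sum_{m\in\Z^d}\chi(\cdot-m)w$, where the translates of $\chi\in C_c^\infty$ form a partition of unity. Suppose that $\chi(\cdot-m)$ is supported in the retained cells. By \eqref{e:cancel} we may then replace $\nabla_i\phi(n)$ by $\nabla_i\phi(n)-\nabla_i\phi(m)$ in its contribution, which is therefore bounded by the second differences of $\phi$ near $m$ times the local $H^1$ norm of $w$. The other nonzero contributions involve only values of $\phi$ within bounded distance of $\partial\Oe$. By \eqref{e:poinc} and \eqref{e:poinc2},
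\begin{equation}\label{e:resid}
 \|\nabla(z_\phi-Z)\|_{L^2}\le C[\phi]_2 .
\end{equation}
This proves the upper bound in \eqref{e:comp}. It also proves \eqref{e:trace}, by \eqref{e:poinc2} for $z_\phi-Z$ and \eqref{e:poinc} for $Z$.

\emph{Step 4. The lower bound.} Fix $i$. Take a small ball in $Y\setminus\overline D$ whose center has $y_i=0$ and all other coordinates close to $\frac12$. Let $w_i\ge0$ be a nonzero radial bump in this ball. Then $\rho_e(w_i)=0$ except for the two edges of direction $i$ at the origin. For both of these,
\[
 \rho_e(w_i)=\int_{y_i=0}w_i\,\partial_i\zeta_{(0,e_i)}\,d\cH>0
\]
by Hopf's lemma. Testing with $\sum_n(-1)^n\nabla_i^*\nabla_i\phi(n)\,w_i(\cdot-n)$ and using \eqref{e:tsum} gives $\|\nabla(z_\phi-Z)\|_{L^2}\ge c\|\nabla_i^2\phi\|$. Since $\|\nabla_i\nabla_l\phi\|^2\le\|\nabla_i^2\phi\|\|\nabla_l^2\phi\|$, the lower bound follows from \eqref{e:ident}.

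\emph{Step 5. The coefficients.} The same argument applies to the full lattice and finitely supported $\phi$. In terms of symbols it gives
\begin{equation}\label{e:symbol}
 c_M-\widehat C^{M+\beta}=\sum_i4A_i\sin^2(\beta_i/2)+O(|\beta|^4).
\end{equation}
Hence $A_{\rm eff}=\operatorname{diag}(A_i)$.
\end{proof}

In particular, $\|T^{1/2}\phi\|$ is comparable to $[\phi]_1$, and $T\ge c\eps^2$. Since $T-Q$ is nonnegative, we also have
\begin{equation}\label{e:bil}
 |\ip{T\phi}{\psi}-Q(\phi,\psi)|\le C[\phi]_2[\psi]_2,\qquad |Q(\phi,\psi)|+|\ip{T\phi}{\psi}|\le C[\phi]_2\|\psi\| .
\end{equation}
The bound on $Q$ follows by summation by parts and holds on all of $\ell^2(\Z^d)$.

\begin{lemma}\label{l:reg}
For all $\phi\in\ell^2(\I)$, we have $[\phi]_2^2\le C\|T\phi\|\,\|T^{1/2}\phi\|$.
\end{lemma}

\begin{proof}
Put $f=T\phi$, and let $\psi\in\ell^2(\I)$ solve $Q(\psi,\cdot)=\ip f\cdot$ on $\ell^2(\I)$. Then $[\psi]_1\le C[\phi]_1$ and $\eps[\psi]_1\le C\|f\|$. Since $\ip{T(\phi-\psi)}{\cdot}=Q(\psi,\cdot)-\ip{T\psi}{\cdot}$, \eqref{e:bil} gives $[\phi-\psi]_1\le C[\psi]_2$. It therefore suffices to prove $[\psi]_2^2\le C\|f\|[\psi]_1$. We use a lattice version of the argument in \cite{Sa}.

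Cover $\overline\Omega$ by finitely many open balls $B$, each with an open cone whose short vectors translate $\Omega\cap3B$ into $\Omega$. Let $m\in\Z^d$ be a fixed vector in the cone. Let $\chi(n)=\chi_0(\eps n)$, where $\chi_0\in C_c^\infty(2B;[0,1])$ equals $1$ on $B$. Then
\[
 \psi'=(1-\chi)\psi+\chi\,\psi(\cdot-m)
\]
is supported in $\I$. Convexity and $|\nabla_i\chi|\le C\eps$ give $Q(\psi')\le Q(\psi)+C\eps[\psi]_1^2$. Consequently
\[
 Q(\psi'-\psi)=Q(\psi')-Q(\psi)-2\re\ip f{\psi'-\psi}\le C\|f\|[\psi]_1 .
\]
This bounds the first differences of $\psi(\cdot-m)-\psi$ where $\chi=1$. Choose $m$ so that all $m+e_i$ also lie in the cone, subtract the resulting expressions, and sum over the balls.
\end{proof}

\subsection{Properties of the band edge}

At unit scale the coefficients of \eqref{e:pde} become $a=\delta^{-1}$, $b=1$ in the bubbles and $a=1$, $b=\delta\vb^2/v^2$ elsewhere. Poincar\'e's inequality gives
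\begin{equation}\label{e:mass}
 \int_Yb|w|^2\le C\delta\int_Ya|\nabla w|^2\qquad\text{if }\int_Dw=0 .
\end{equation}
Let $V_\delta>0$ be the first Dirichlet eigenfunction of $-\nabla\cdot a\nabla w=s\,bw$ in $Y$, normalized by $\fint_DV_\delta=1$. Put $h_\delta=-\partial_\nu V_\delta$.

\begin{lemma}\label{l:edge}
The function $V_\delta$ is even in each variable and its eigenvalue is $s_*$. Moreover,
\[
 |s_*-c_M|+\|V_\delta-V\|_{H^1(Y)}+\|h_\delta-h\|_{L^2(\partial Y)}\le C\delta .
\]
\end{lemma}

\begin{proof}
The eigenvalue $s_1$ is simple, so $V_\delta$ is even. Testing with $V$ gives $s_1\le c_M$. Since $H_0^1(Y)$ lies in every quasiperiodic space, $s_*\le s_1$. The odd reflections of $V_\delta$ form a Bloch eigenfunction at $M$, and the second Bloch eigenvalue is at least $c/\delta$ by \eqref{e:mass}. Thus $s_1=s_*$.

By \eqref{e:mass} applied to $V_\delta-1$, we have $\int a|\nabla V_\delta|^2\le C$. Test the equation with an $H^1_0(Y)$ extension of $(V_\delta-1)|_D$. This gives $\delta^{-1}\|\nabla V_\delta\|_{L^2(D)}^2\le C\|\nabla V_\delta\|_{L^2(D)}$, so $\|V_\delta-1\|_{H^1(D)}\le C\delta$. Outside $D$ we have $\Delta(V_\delta-V)=O(\delta)$ in $L^2$, which proves the $H^1$ bound. Odd reflection and interior regularity give the flux bound, and the Rayleigh quotient gives the bound on $s_*$.
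\end{proof}

\subsection{Some estimates on Lipschitz domains}

We use the following known facts.

\smallskip\noindent
(L1) If $u=L_D^{-1}f$ is extended by zero and $\|f\|_{L^2}=1$, then
\[
 \|\nabla u(\cdot+y)-\nabla u\|_{L^2(\R^d)}^2\le C|y|,\qquad \int_{\Omega_t}\big(|\nabla u|^2+t^{-2}|u|^2\big)\le Ct ;
\]
see \cite{Sa,SS} and \cite[Lemma~5.4]{ADFJM}. If $u$ is an eigenfunction, interior estimates on dyadic strips then give
\begin{equation}\label{e:interior}
 \int_{\Omega\setminus\Omega_t}\big(|\nabla^2u|^2+|\nabla u||\nabla^3u|\big)\le C/t .
\end{equation}

\noindent
(L2) For an eigenfunction $u$ of $L_D$, the nontangential maximal function of $\nabla u$ is in $L^2(\partial\Omega)$, and $\nabla u$ has the nontangential limit $\nu\,\partial_\nu u$ almost everywhere. This is the $L^2$ regularity theorem of \cite{JK,Ve}, applied after a linear change of variables and subtraction of a Newtonian potential with bounded density.

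\smallskip\noindent
(L3) Let $P_kf$ be the outgoing exterior Helmholtz solution with trace $f$, and let $P_0f$ be the exterior harmonic extension of least energy in the class $\mathcal E$. These maps extend to bounded injective operators from $L^2(\partial\Omega)$ to $L^2(B_R\setminus\overline\Omega)$. For $P_0$ this follows from \cite{Ve}. For $k>0$ it follows because $P_kf$ minus a cutoff of $P_0f$ has zero trace and a compactly supported $L^2$ source. The same decomposition shows that $P_k$ is continuous in $k>0$ and that
\[
 \|P_kf\|_{H^1(B_R\setminus\overline\Omega)}\le C\big(\|\nabla P_0f\|_{L^2}+\|f\|_{L^2(\partial\Omega)}\big).
\]
By Ne\v cas' theorem \cite[Theorem~4.24]{Mc}, the exterior normal derivative $g_{k,\theta}=\partial_\nu\widehat u_k$ belongs to $L^2(\partial\Omega)$ and is continuous in $(k,\theta)$. Green's formula gives
\begin{equation}\label{e:recip}
 (P_kf)^\infty(-\theta)=c_k\int_{\partial\Omega}g_{k,\theta}f\,d\cH,\qquad c_k\ne0 .
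\end{equation}
By Rellich's lemma, this vanishes for all $\theta$ only if $f=0$.

\begin{lemma}\label{l:layer}
Let $u$ be an eigenfunction of $L_D$ and fix $L$. For every continuous vector field $G$ and continuous function $G_0$ on $\overline\Omega$,
\begin{gather*}
 \limsup_{\eps\to0}\Big(\frac1\eps\int_{\Omega_{L\eps}}|\nabla u-G|^2+\int_{\Omega_{L\eps}\cap\eps\mathcal F}|\nabla u-G|^2d\cH\Big)\le C_L\|\nu\partial_\nu u-G\|^2_{L^2(\partial\Omega)},\\
 \limsup_{\eps\to0}\frac1{\eps^3}\int_{\Omega_{L\eps}}|u+G_0\dist(\cdot,\partial\Omega)|^2\le C_L\|\partial_\nu u-G_0\|^2_{L^2(\partial\Omega)} .
\end{gather*}
\end{lemma}

\begin{proof}
In each graph chart choose an outward transversal direction $\mathbf e$ with no zero component. The strip is swept out by the segments $x-t\mathbf e$, with $x\in\partial\Omega$ and $0<t<CL\eps$. Each segment meets $\eps\mathcal F$ transversally, at most $C_L$ times. The first expression is thus at most $C_L\int\sup_t|\nabla u-G|^2(x-t\mathbf e)\,d\cH(x)$. Now use (L2) and dominated convergence. The second estimate follows in the same way, since $u/\dist(\cdot,\partial\Omega)\to-\partial_\nu u$ along almost every segment.
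\end{proof}

Call $x\in\partial\Omega$ \emph{regular} if the dilates $r^{-1}(\partial\Omega-x)$ converge to a hyperplane as $r\to0$, both locally in Hausdorff distance and weakly as surface measures. Almost every point is regular, by the theorems of Rademacher and Lebesgue. Let $\mathsf v$ be the volume of the unit ball of $\R^{d-1}$.

\begin{lemma}\label{l:avg}
Along a sequence $\eps\to0$, let $\mu_\eps$ be real measures supported within $C\eps$ of $\partial\Omega$, with $|\mu_\eps|(B(y,\eps))\le C\eps^{d-1}$ for all $y$. For continuous $\psi\ge0$,
\[
 \limsup_{\eps\to0}\int\psi\,d\mu_\eps\le\int_{\partial\Omega}\psi\,\Theta\,d\cH,\qquad \Theta(x)=\limsup_{L\to\infty}\limsup_{\eps\to0}\frac{\mu_\eps(B(x,L\eps))}{\mathsf v(L\eps)^{d-1}},
\]
where $L$ runs through the integers.
\end{lemma}

\begin{proof}
For large $L$, Fubini's theorem gives
\[
 \int\psi\,d\mu_\eps=\int_{\partial\Omega}\int_{B(x,L\eps)}\frac{\psi(y)\,d\mu_\eps(y)}{\cH(\partial\Omega\cap B(y,L\eps))}\,d\cH(x).
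\]
The inner integral is uniformly bounded. At a regular point $x$, its denominator equals $\mathsf v(L\eps)^{d-1}(1+O(1/L)+o(1))$ uniformly in $y$. Apply Fatou's lemma in $\eps$ and then in $L$.
\end{proof}

\section{Reformulation of the scattering problem}\label{s:reform}

In this section $\omega$ ranges over a compact subset of $(0,\infty)$, so that $|\xi|\le C$.

\subsection{Reduction to a Hermitian form}

Let $K_k=\partial_\nu P_0-\partial_\nu P_k$. Green's identity gives
\[
 \ip{K_kf}{f'}=-k^2\int_{B_R\setminus\Omega}P_kf\,\overline{P_0f'}+\int_{\partial B_R}\big(P_kf\,\partial_r\overline{P_0f'}-\partial_rP_kf\,\overline{P_0f'}\big)d\cH .
\]
By (L3) and interior estimates, $K_k$ is bounded on $L^2(\partial\Omega)$ and continuous in $k$.

Let $f=u_\eps|_{\partial\Omega}$ and $g=g_{k,\theta}$. Outside $\Omega$ we have $u_\eps=\widehat u_k+P_kf$. Let $\widetilde u$ equal $u_\eps$ in $\Omega$ and $P_0f$ outside. We rescale all these objects to $\Oe$ without changing their names, so that $\|g\|_\partial\le C\eps^{(1-d)/2}$. Define
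\[
 (u,w)_a=\int_{\R^d}a\nabla u\cdot\nabla\overline w,\qquad \mathfrak m(u,w)=\int_{\Oe}bu\overline w,\qquad \mathfrak a_s(u,w)=(u,w)_a-s\,\mathfrak m(u,w).
\]
The transmission condition on $\partial\Omega$ gives
\begin{equation}\label{e:weak}
 \mathfrak a_s(\widetilde u,w)=\eps\ip Gw_\partial\quad\text{for all }w\in\mathcal E,\qquad G=g-K_kf .
\end{equation}

\subsection{Elimination of the zero-mean component}

Let $\cZ_\delta\subset\mathcal E$ consist of the functions with zero mean on each retained bubble, with norm $\|w\|_a=(w,w)_a^{1/2}$. On this space $\mathfrak m(w,w)\le C\delta\|w\|_a^2$, by \eqref{e:poinc2} and \eqref{e:mass}. Hence $\mathfrak a_s$ is coercive on $\cZ_\delta$. For each $\phi\in\ell^2(\I)$ there is therefore a unique $U^s_\phi\in\mathcal E$ with bubble averages $S\phi$ that is $\mathfrak a_s$-orthogonal to $\cZ_\delta$. Let $\Gamma_s\phi$ be its trace on $\partial\Oe$.

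\begin{lemma}\label{l:schur}
We have $\mathfrak a_s(U^s_\phi,U^s_\psi)=-|D|\ip{(T-\xi+E)\phi}{\psi}$, where $E$ is Hermitian and
\begin{gather}
 \pm E\le C\eps^2(T+|\xi|),\qquad \|(\Gamma_s-\Gamma)\phi\|_\partial\le C\eps[\phi]_1,\label{e:E}\\
 \|\Gamma_s\phi\|_\partial+\|\nabla U_\phi^s\|_{L^2(\R^d\setminus\Oe)}\le C[\phi]_2,\qquad \|U^s_\phi\|_{L^2(\Oe)}\le C\|\phi\| .\label{e:Us}
\end{gather}
\end{lemma}

\begin{proof}
Define $V_{\delta,\phi}$ and $\ell_{\delta,\phi}$ like $V_\phi$ and $\ell_\phi$, using $V_\delta$ and $h_\delta$. Write $U^s_\phi=V_{\delta,\phi}+z^s$ with $z^s\in\cZ_\delta$. The equation for $V_\delta$ gives
\[
 \mathfrak a_s(V_{\delta,\phi},w)=-\ell_{\delta,\phi}(w)+\xi\,\mathfrak m(V_{\delta,\phi},w),\qquad w\in\mathcal E .
\]
For $w\in\cZ_\delta$ we have $|\mathfrak m(V_{\delta,\phi},w)|\le C\delta\|\phi\|\|w\|_a$, because $V_\delta=1+O(\delta)$ in the bubbles and $b=O(\delta)$ elsewhere. Let $z'\in\cZ_\delta$ solve $(z',w)_a=\ell_\phi(w)$ on $\cZ_\delta$. Then $\|z'\|_a\le C[\phi]_1$, and Lemma~\ref{l:edge} gives
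\[
 \|z^s-z'\|_a\le C\delta\big([\phi]_1+|\xi|\|\phi\|\big).
\]

The function $z_\phi$ is the orthogonal projection of $z'$ onto $\cZ$. Given $w\in\cZ_\delta$, extend its restriction to each bubble to a function compactly supported in the cell. The sum $w'$ of these extensions satisfies $w-w'\in\cZ$, $\ell_\phi(w')=0$ and $\|\nabla w'\|_{L^2}\le C\eps\|w\|_a$. Hence
\[
 |(z'-z_\phi,w)_a|=|(z_\phi,w')|\le C\eps[\phi]_1\|w\|_a .
\]
Thus $\|z'-z_\phi\|_a\le C\eps[\phi]_1$, and Pythagoras' theorem gives $\|z'\|_a^2=|D|\ip{T\phi}\phi+O(\delta)[\phi]_1^2$.

The bound on $E$ now follows from
\[
 \mathfrak a_s(U_\phi^s,U_\phi^s)=\xi\big(|D|+O(\delta)\big)\|\phi\|^2-\mathfrak a_s(z^s,z^s).
\]
By \eqref{e:poinc} we also have $\|z^s-z_\phi\|_a\le C\eps[\phi]_1\le C[\phi]_2$. Together with \eqref{e:poinc2} and \eqref{e:trace}, this gives the other bounds.
\end{proof}

\subsection{Estimates for the reduced system}

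Write $\widetilde u=U^s_\phi+r$ with $r\in\cZ_\delta$. Equation \eqref{e:weak} splits into
\begin{equation}\label{e:split}
 (T-\xi+E)\phi=-\eps|D|^{-1}\Gamma_s^*G,\qquad \mathfrak a_s(r,w)=\eps\ip Gw_\partial\quad(w\in\cZ_\delta).
\end{equation}
Set $W=|T-\xi|$ and $\phi^0=-\eps|D|^{-1}(T-\xi)^{-1}\Gamma^*g$.

\begin{proposition}\label{p:est}
There is $\eta_0>0$ such that, for $\eta\le\eta_0$,
\begin{gather}
 \|r\|_a\le C\eps\|g\|_\partial,\qquad \|W^{1/2}\phi\|\le C(\eps\eta)^{1/2}\|g\|_\partial,\qquad [\phi]_2+\|f\|_\partial\le C\eta\|g\|_\partial,\label{e:est1}\\
 \|W^{1/2}(\phi-\phi^0)\|\le C\big(\eps^2p^{1/2}+\eps^{1/2}\eta^{3/2}\big)\|g\|_\partial,\label{e:est2}\\
 \eps^{d/2}\|\phi^0\|\le C\eps p\langle\vs\rangle^{-1/4},\qquad \eps^{d/2}\|\phi-\phi^0\|\le C(\eps^{1/2}+\eta)\,\eps p\langle\vs\rangle^{-1/4}.\label{e:est3}
\end{gather}
\end{proposition}

\begin{proof}
Since $W\ge\eps^2d_\eps$ and $T+|\xi|\le W+2\xi_+$, we have
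\begin{equation}\label{e:W}
 c\eps^2\langle\vs\rangle\le T+|\xi|\le2pW .
\end{equation}
Also $\eps^2p\le C\eta$, because either $\vs\le\lambda_1^\eps/2$ and $p\le2$, or $\vs\ge c$. Thus $\|W^{-1/2}EW^{-1/2}\|\le C\eta$ by \eqref{e:E}. Next,
\begin{equation}\label{e:W2}
 [\psi]_2^2\le C\eps^{-1}\eta\,\|W^{1/2}\psi\|^2,\qquad \psi\in\ell^2(\I).
\end{equation}
Indeed, on the spectral subspace where $T\ge2\xi_+$ we have $W\ge T/2$, and we use $[\psi]_2\le C[\psi]_1$. On its complement Lemma~\ref{l:reg} gives $[\psi]_2^2\le C\xi_+^{3/2}\|\psi\|^2$, and we use $W\ge\eps^2d_\eps$.

For small $\eta$, \eqref{e:split}, \eqref{e:Us} and \eqref{e:W2} give \eqref{e:est1} with $G$ in place of $g$. Since $\|G\|_\partial\le\|g\|_\partial+C\|f\|_\partial$, we obtain $\|G\|_\partial\le2\|g\|_\partial$ after decreasing $\eta_0$. This proves \eqref{e:est1}. To obtain \eqref{e:est2}, apply $W^{-1/2}$ to
\[
 (T-\xi)(\phi-\phi^0)=-E\phi-\eps|D|^{-1}\big((\Gamma_s-\Gamma)^*G-\Gamma^*K_kf\big)
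\]
and use $\|(\Gamma_s-\Gamma)W^{-1/2}\|\le C\eps p^{1/2}$.

By \eqref{e:trace}, Lemma~\ref{l:reg} and \eqref{e:W},
\begin{equation}\label{e:GW}
 \|\Gamma(T-\xi)^{-1}\|^2\le C\|TW^{-1}\|\,\|T^{1/2}W^{-1}\|\le C\eps^{-1}p^2\langle\vs\rangle^{-1/2}.
\end{equation}
This is the first bound in \eqref{e:est3}. Finally, \eqref{e:est2} and \eqref{e:W} give
\[
 \eps^{d/2}\|\phi-\phi^0\|\le C\langle\vs\rangle^{-1/2}\big(\eps^{3/2}p+p^{1/2}\eta^{3/2}\big).
\]
Either $\eta\le2\eps$ or $\eta\le2\eps^2p\langle\vs\rangle^{1/2}$, and in both cases the second bound follows.
\end{proof}

\section{Spectral limits of the operator \texorpdfstring{$L_\eps$}{L}}\label{s:spec}

All eigenvectors and eigenfunctions in this section are real. Let $(\phi_j^\eps)$ be an orthonormal eigenbasis of $L_\eps$. Define the isometry $J:\ell^2(\I)\to L^2(\Omega)$ by $J\phi=\eps^{-d/2}\phi(n)$ on $\eps(n+Y)$.

\subsection{The resolvent limit}

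The next lemma is a consequence of a zero-contrast version of \cite[Proposition~5.9]{ADFJM}. Proposition~\ref{p:comp} allows a short proof along the lines of \cite{Po,We}.

\begin{lemma}\label{l:eig}
Fix $j$. Then $|\lambda_j^\eps-\lambda_j|\le C\eps$, and there are unit vectors $u^\eps\in\ker(L_D-\lambda_j)$ with
\[
 \|J\phi_j^\eps-u^\eps\|_{L^2}\le C\eps,\qquad [\phi_j^\eps-J^*u^\eps]_1+[\phi_j^\eps]_2\le C\eps^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $f$ be real with $\|f\|_{L^2}=1$. Then $u=L_D^{-1}f$ and $\phi=L_\eps^{-1}J^*f$ maximize, respectively,
\[
 \mathcal J(w)=2\ip fw-\int_\Omega A_{\rm eff}\nabla w\cdot\nabla w,\qquad \mathcal J_\eps(\psi)=2\ip f{J\psi}-\ip{L_\eps\psi}\psi .
\]

Put $\widetilde\psi(n)=\eps^{-d/2}\int_{\eps(n+Y)}u$ for all $n\in\Z^d$. Jensen's inequality gives $Q(\widetilde\psi)\le\eps^2\int A_{\rm eff}\nabla u\cdot\nabla u$, and (L1) gives $[\widetilde\psi]_2+\|\widetilde\psi-J^*u\|\le C\eps^{3/2}$. Moreover $\|JJ^*u-u\|_{L^2}\le C\eps$. By \eqref{e:bil}, $\mathcal J(u)\le\mathcal J_\eps(J^*u)+C\eps$.

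Conversely, $[\phi]_1\le C\eps$, and Lemma~\ref{l:reg} gives $[\phi]_2\le C\eps^{3/2}$. Obtain $\phi'$ from $\phi$ by setting it to zero within distance $2\sqrt d$ of $\partial\Oe$. By \eqref{e:poinc} and \eqref{e:bil}, $\|\phi-\phi'\|\le C\eps^{3/2}$ and $Q(\phi')\le Q(\phi)+C\eps^3$. Let $w\in H_0^1(\Omega)$ be the multilinear interpolant of the values $\eps^{-d/2}\phi'(n)$ at the points $\eps n$. Its energy is at most $\eps^{-2}Q(\phi')$ by Jensen's inequality, and $\|w-J\phi\|_{L^2}\le C\eps$. Hence $\mathcal J_\eps(\phi)\le\mathcal J(w)+C\eps\le\mathcal J(u)+C\eps$.

The numbers $\mathcal J(u)$, $\mathcal J_\eps(J^*u)$ and $\mathcal J_\eps(\phi)$ therefore differ by $O(\eps)$. This means that
\[
 \|JL_\eps^{-1}J^*-L_D^{-1}\|\le C\eps,\qquad [L_\eps^{-1}J^*f-J^*L_D^{-1}f]_1\le C\eps^{3/2}\|f\|_{L^2}.
\]
The first inequality gives the eigenvalue bound and the $L^2$ bound. Apply the second with $f=\lambda_ju^\eps$, and note that $\phi_j^\eps-L_\eps^{-1}J^*f$ is the image under $L_\eps^{-1}$ of a vector of norm $O(\eps)$. This gives the bound in $[\cdot]_1$. The bound in $[\cdot]_2$ is Lemma~\ref{l:reg}.
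\end{proof}

\subsection{The shift of the eigenvalues}

Let $\mathcal F_i^\eps\subset\Omega$ be the union of the faces $\eps F_e$, where $e$ has direction $i$ and at least one endpoint in $\I$. Condition (A) enters through the following one-sided quadrature estimate.

\begin{lemma}\label{l:quad}
Assume \textup{(A)}. Uniformly over the unit vectors $u$ of a fixed eigenspace of $L_D$,
\[
 \eps\int_{\mathcal F_i^\eps}|\partial_iu|^2d\cH\le\int_\Omega|\partial_iu|^2+o(\eps).
\]
\end{lemma}

\begin{proof}
Let $Y_\eps$ be the union of the closed retained cells, and let $\partial_iY_\eps$ be the part of its boundary normal to $e_i$. For $w=|\partial_iu|^2$,
\begin{equation}\label{e:trap}
 \int_{\mathcal F_i^\eps}w\,d\cH-\frac1\eps\int_\Omega w=\sum_{n\in\I}R_n(w)+\int w\,d\mu_\eps,\qquad \mu_\eps=\tfrac12\cH|_{\partial_iY_\eps}-\eps^{-1}dx|_{\Omega\setminus Y_\eps}.
\end{equation}
Here $R_n(w)$ is the error of the trapezoidal rule: half the integral over the two faces of $\eps(n+Y)$ normal to $e_i$, minus $\eps^{-1}$ times the integral over the cell.

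\emph{Step 1. The sum tends to zero.} We have $|R_n(w)|\le\eps\int_{\eps(n+Y)}|\partial_i^2w|$. By \eqref{e:interior}, the cells at distance at least $L\eps$ from $\partial\Omega$ contribute at most $C/L$. On the other cells, Lemma~\ref{l:layer} lets us replace $w$ by $G_i^2$ with arbitrarily small error, where $G$ is continuous and close to $\nu\partial_\nu u$ in $L^2(\partial\Omega)$. There are $O(L\eps^{1-d})$ such cells, and $R_n(G_i^2)=o(\eps^{d-1})$ uniformly.

\emph{Step 2. The density of $\mu_\eps$.} Let $x$ be a regular point where $\nu_i\ne0$ and $\nu_l\ne0$ for some $l\ne i$. We claim that $\Theta(x)\le0$ in Lemma~\ref{l:avg}. Work at unit scale in $B(x/\eps,2L)$, where $\partial\Oe$ is within $o(1)$ of its tangent plane.

Along a column of cells parallel to $e_i$, the maximum of $y\cdot\nu$ over a cell changes by $|\nu_i|$ at each step. The column therefore contains at most one exposed face normal to $e_i$. The exposed faces lie within bounded distance of the plane, so there are at most $|\nu_i|\mathsf vL^{d-1}+O(L^{d-2})$ of them in $B(x/\eps,L)$.

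Now take a column parallel to $e_l$. The outer face of its last retained cell lies in $\Oe$. The height of the tangent plane above this face is thus an affine function that is at least $-o(1)$, and its slope in direction $e_i$ has modulus $|\nu_i/\nu_l|$. Its mean is at least $|\nu_i|/(2|\nu_l|)-o(1)$. This is a lower bound for the volume of $\Oe$ in the column not covered by retained cells. There are $|\nu_l|\mathsf vL^{d-1}-O(L^{d-2})$ columns for which this volume lies in $B(x/\eps,L)$. The negative part of $\mu_\eps$ thus has density at least $|\nu_i|/2$, and the positive part has density at most $|\nu_i|/2$. This proves the claim.

\emph{Step 3.} Apply Lemma~\ref{l:avg} with $\psi=G_i^2$ and then use Lemma~\ref{l:layer}. Along any sequence,
\[
 \limsup_{\eps\to0}\int w\,d\mu_\eps\le\int_{\partial\Omega}\nu_i^2|\partial_\nu u|^2\,\Theta\,d\cH\le0
\]
by (A) and Step~2. The estimates above also show that \eqref{e:trap} is a bounded family of quadratic forms in $u$. Since the eigenspace is finite-dimensional, the conclusion is uniform.
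\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:shift}]
The upper bound is in Lemma~\ref{l:eig}. Write $\phi=\phi_j^\eps$, $u=u^\eps$ and $\lambda=\lambda_j$.

\emph{Step 1. The nearest-neighbor part.} Integrate the equation for $u$ over each retained cell and sum by parts:
\[
 \lambda\ip u{J\phi}=\eps^{-d/2}\sum_iA_i\sum_n\nabla_i\phi(n)\int_{\eps F_{(n,n+e_i)}}\partial_iu\,d\cH .
\]
The Cauchy--Schwarz inequality and Lemma~\ref{l:quad} give
\[
 \lambda^2\ip u{J\phi}^2\le\eps^{-2}Q(\phi)\sum_iA_i\,\eps\int_{\mathcal F_i^\eps}|\partial_iu|^2d\cH\le\eps^{-2}Q(\phi)\,(\lambda+o(\eps)).
\]
Since $\ip u{J\phi}=1-\frac12\|u-J\phi\|^2=1-O(\eps^2)$, we conclude that $\eps^{-2}Q(\phi)\ge\lambda-o(\eps)$.

\emph{Step 2. The second differences.} We claim that $[\phi]_2\ge c\eps^{3/2}$. Otherwise there is a sequence along which $[\phi]_2=o(\eps^{3/2})$ and $u^\eps\to u^0\ne0$. Fix $\beta\in\R^d$, put $w(n)=\eps^{d/2}e^{\mi\eps\beta\cdot n}$, and let $w'=w\mathbf 1_\I$. Then $[w']_2\le C\eps^{1/2}$. Summation by parts gives $|Q(\phi,w-w')|\le C\eps^{1/2}[\phi]_2$, as only $O(\eps^{1-d})$ sites contribute. By \eqref{e:bil},
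\[
 \Big|\Big(\eps^2\lambda_j^\eps-\sum_i4A_i\sin^2\frac{\eps\beta_i}2\Big)\ip\phi w\Big|=|\ip{T\phi}{w'}-Q(\phi,w)|\le C\eps^{1/2}[\phi]_2=o(\eps^2).
\]
Hence $(\lambda-A_{\rm eff}\beta\cdot\beta)\int_\Omega u^0e^{-\mi\beta\cdot x}dx=0$ for all $\beta$. This forces $u^0=0$, a contradiction.

By \eqref{e:comp}, the two steps give $\lambda_j^\eps\ge\eps^{-2}Q(\phi)+c\eps^{-2}[\phi]_2^2\ge\lambda+c\eps-o(\eps)$.
\end{proof}

\subsection{Boundary traces of the eigenvectors}

Define
\[
 \gamma_j^\eps(x)=\eps^{-1-d/2}(\Gamma\phi_j^\eps)(x/\eps),\qquad x\in\partial\Omega .
\]
For fixed $j$ these functions are bounded in $L^2(\partial\Omega)$, by \eqref{e:trace} and Lemma~\ref{l:eig}. They couple the modes of the array to the incident wave. On an irrational boundary the alternating sign averages this coupling out.

\begin{proposition}\label{p:weak}
If \textup{(B)} holds, then $\gamma_j^\eps\rightharpoonup0$ in $L^2(\partial\Omega)$ for each $j$.
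\end{proposition}

\begin{proof}
\emph{Step 1. Reduction to explicit data.} For $\beta>0$ and $\psi\in\ell^2(\I)$, put
\[
 \mathcal A\psi(x)=\eps^{-1-d/2}\beta\big(\Gamma(T+\beta)^{-1}\psi\big)(x/\eps).
\]
Then $\mathcal A\phi_j^\eps-\gamma_j^\eps\to0$, and
\begin{equation}\label{e:A}
 \|\mathcal A\psi\|_{L^2(\partial\Omega)}\le\eps^{-3/2}\min\big(C\beta^{1/4}[\psi]_1,\ C_\beta[\psi]_2\big).
\end{equation}
The first bound follows from \eqref{e:trace} and Lemma~\ref{l:reg}. The second follows from \eqref{e:trace}, \eqref{e:bil} and $\beta(T+\beta)^{-1}=1-(T+\beta)^{-1}T$. By Lemma~\ref{l:eig}, $\mathcal A(\phi_j^\eps-J^*u^\eps)=O(\beta^{1/4})$. It therefore suffices to prove $\mathcal AJ^*u\rightharpoonup0$ for fixed $\beta$ and a fixed eigenfunction $u$.

Let $\vartheta$ be the convolution of the indicator of $\Omega\setminus\Omega_{2L\eps}$ with a radial mollifier of radius $L\eps$, where $L$ is large. By (L1) and \eqref{e:interior},
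\[
 [J^*(\vartheta u)]_2\le C\eps^2\|\nabla^2(\vartheta u)\|_{L^2}\le CL^{-1/2}\eps^{3/2}.
\]
By \eqref{e:A}, we may replace $u$ by $(1-\vartheta)u$ with arbitrarily small error. By Lemma~\ref{l:layer}, we may then replace $J^*((1-\vartheta)u)$ by $-\eps^{1+d/2}\chi$, where $G_0$ is continuous and
\[
 \chi(n)=\fint_{\eps(n+Y)}(1-\vartheta)\,G_0\,\eps^{-1}\dist(\cdot,\partial\Omega),\qquad n\in\I .
\]
The vector $\chi$ is uniformly bounded, and $\|\chi\|\le C\eps^{(1-d)/2}$. Since $0\le\sC\le c_M$, the series $S(T+\beta)^{-1}=\sum_{N\ge0}(c_M+\beta)^{-N-1}\sC^NS$ converges in norm, uniformly in $\eps$. We are reduced to proving, for fixed $N$, that
\begin{equation}\label{e:X}
 X(\cdot/\eps)\rightharpoonup0\ \text{ on }\partial\Omega,\qquad\text{where }X=U_{\sC^NS\chi}.
\end{equation}

\emph{Step 2. Locality.} The maximum principle gives $|U_q|\le\|q\|_\infty$. Moreover,
\begin{equation}\label{e:flux}
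 (\sC q)(n)=-|D|^{-1}\int U_q\,\Delta\chi_1(\cdot-n),
\end{equation}
where $\chi_1\in C_c^\infty(Y)$ equals $1$ near $\overline D$. Hence $X$ is uniformly bounded. It is harmonic, and so uniformly Lipschitz, in a neighborhood of $\partial\Oe$ of fixed width.

Fix $\varrho$ large and $m\in\Z^d$, and let $\dist(y,\Oe)\le1$. Suppose that in $B(y,2\varrho)$ the sets $\I$ and $\I-m$ coincide and $|q(n+m)+q(n)|\le\kappa$. Then
\[
 w=\big(|U_q(\cdot+m)+U_q|-\kappa\big)_+
\]
is subharmonic in $B(y,\varrho)$ and vanishes on the bubbles. These fill a fixed fraction of $B(y,t)$ for $C\le t\le\varrho$. The mean value inequality gives $\sup_{B(y,t)}w\le(1-c)\sup_{B(y,3t)}w$ for $C\le t\le\varrho/3$. Iterating,
\begin{equation}\label{e:local}
 |U_q(y+m)+U_q(y)|\le\kappa+C\varrho^{-c}\|q\|_\infty .
\end{equation}

\emph{Step 3. Cancellation.} Let $x$ be a regular point with irrational normal $\nu$, and put $\mathsf h(y)=(y-x/\eps)\cdot\nu$. The group $\nu\cdot\Z^d$ is dense in $\R$. Given a small $\kappa>0$, we can therefore choose $m\in e_1+2\Z^d$ with $|m\cdot\nu|\le\kappa$.

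Work in a ball of fixed radius about $x/\eps$ and let $\eps\to0$. At the retained sites, $\chi(n)$ is a fixed Lipschitz function of $\mathsf h(n)$ up to $o(1)$. Call a site $n$ critical if $|\mathsf h(n)+\frac12\sum_i|\nu_i||\le2\kappa$. If $n$ is not critical, then $n$ and $n+m$ are both retained or both discarded. Since $(-1)^m=-1$, alternating use of \eqref{e:local} and \eqref{e:flux} gives
\begin{equation}\label{e:anti}
 |X(y+m)+X(y)|\le C(\kappa+\varrho^{-c})
\end{equation}
for all $y$ on the plane $\{\mathsf h=0\}$ at distance more than $3(N+1)\varrho$ from the critical sites.

Critical sites are rare. Given $N'$, choose $N'$ lattice vectors whose products with $\nu$ are distinct points of $[0,1]$. For small $\kappa$, the corresponding translates of the critical set are disjoint and lie in a slab of bounded width. Hence a ball of large radius $L'$ contains at most $CL'^{d-1}/N'$ critical sites.

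Average \eqref{e:anti} over the disk of radius $L'$ about $x/\eps$ in the plane. The averages of $X(\cdot+m)$ and $X$ differ by $O(\kappa+|m|/L')$. As $\eps\to0$ and then $L'\to\infty$, the modulus of the average of $X$ is thus at most $C(\kappa+\varrho^{-c})+C_\varrho/N'$. This is arbitrarily small if we choose $\varrho$, then $N'$, then $\kappa$. Since $x$ is regular and $X$ is uniformly Lipschitz, the same holds for averages over $\partial\Oe$. Lemma~\ref{l:avg}, applied to $\pm X(\cdot/\eps)\cH|_{\partial\Omega}$, gives \eqref{e:X}.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:unif}]
(a) Return to the physical scale in \eqref{e:est1} and use \eqref{e:Us}. This gives
\[
 \|f\|_{L^2(\partial\Omega)}\le C\eta,\qquad \|\nabla P_0f\|_{L^2(\R^d\setminus\Omega)}\le C\eps^{-1/2}\eta .
\]
Since $u_\eps-\widehat u_k=P_kf$ outside $\Omega$, (L3) and interior regularity give $\Err(\widehat u_k)\le C\eta$. The bubble averages of $u_\eps$ are $S\phi$. Hence, by \eqref{e:Us}, \eqref{e:poinc2} and \eqref{e:est1},
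\begin{equation}\label{e:int}
 c\eps^{d/2}\|\phi\|\le\|u_\eps\|_{L^2(\Omega)}\le C\eps^{d/2}\|\phi\|+C\eps^{3/2}.
\end{equation}
The interior bound follows from \eqref{e:est3} and $\langle\vs\rangle\le C\eps^{-2}$.

(b) Put $t=\eps^2\lambda_j^\eps$ and let $\xi\in[t/2,2t]$. The operator $K_k$ is complex symmetric, so $K_k'=\frac12(K_k+K_k^*)$ satisfies $K_k'f=\re(K_kf)$ for real $f$. Consider the real symmetric form
\[
 \mathfrak a_s(u,w)+\eps\ip{K_k'u}{w}_\partial .
\]
It is coercive on $\cZ_\delta$. By Lemma~\ref{l:schur}, its Schur complement on the bubble averages is $-|D|(T-\xi+E')$, where $E'$ is continuous in $\xi$ and
\[
 |\ip{E'\psi}\psi|\le C\eps^2\ip{(T+\xi)\psi}\psi+C\eps[\psi]_2^2 .
\]
Split $\psi$ at the spectral value $2t$ of $T$, and apply Lemma~\ref{l:reg} to the lower part. This gives $\pm E'\le C\eps^4+C\eps\,T\mathbf 1_{\{T>2t\}}$. By the min-max principle, the $j$th eigenvalue of $T+E'$ is $t+O(\eps^4)$. By continuity it equals $\xi$ for some $\xi=t+O(\eps^4)$.

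At this frequency the form has a real null vector $u\ne0$. Return to the physical scale and let $f$ be its trace. Then $u|_\Omega$, continued by $\re P_kf$, solves the differential equation in \eqref{e:pde} on $\R^d$. Uniqueness for \eqref{e:pde} shows that $f\ne0$. Thus
\[
 \overline{P_kf}+P_kf\qquad\text{and}\qquad\overline{P_kf}-P_kf
\]
are exterior fields of the crystal and of the sound-soft obstacle, with the same incoming part. By stationary phase, this is also the incoming part of a wave $\int e^{\mi k\theta\cdot x}\varphi(\theta)\,d\theta$ with $\|(P_kf)^\infty\|_{L^2}=(2\pi/k)^{(d-1)/2}\|\varphi\|_{L^2}\ne0$. The two fields are therefore the total fields for this incident wave, and
\[
 \int_{\Sp}(u_\eps^\infty-\widehat u_k^\infty)\,\varphi(\theta)\,d\theta=2(P_kf)^\infty .
\]
The Cauchy--Schwarz inequality gives (b).

(c) Under \eqref{e:freq} we have $\vs=\sigma+O(\eps^2)$ and $k=k_0+O(\eps^2)$. The sound-soft field depends smoothly on $k$, so replacing $\widehat u_k$ by $\widehat u_{k_0}$ changes each error by $O(\eps^2)$. If the stated condition holds, then $\eta\to0$ and (a) applies. Otherwise $\lambda_j^\eps=\sigma+O(\eps^2)$ along a sequence, where $j$ may be taken fixed by Lemma~\ref{l:eig}. The frequencies given by (b) then satisfy \eqref{e:freq}.
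\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $\sigma\notin\spec(L_D)$, then $d_\eps\ge c$ by Lemma~\ref{l:eig}, so $p\le C$. If $\sigma\in\spec(L_D)$ and (A) holds, then $d_\eps\ge c\eps$ by Theorem~\ref{t:shift}, so $p\le C/\eps$. In both cases $\eta\le C\eps$. Theorem~\ref{t:unif}(a) now gives (a) and (b).

For (c), by \eqref{e:int} and \eqref{e:est3} it suffices to show that $\eps^{d/2}\|\phi^0\|=o(\eps p)$. Expansion in the eigenbasis gives
\begin{equation}\label{e:modal}
 \eps^d\|\phi^0\|^2=\frac{\eps^2}{|D|^2}\sum_j\frac{1}{|\lambda_j^\eps-\vs|^2}\Big|\int_{\partial\Omega}g_{k,\theta}\,\gamma_j^\eps\,d\cH\Big|^2 .
\end{equation}
Fix a large $\lambda$. The argument of \eqref{e:GW}, restricted to the spectral subspace $L_\eps>\lambda$, shows that the terms with $\lambda_j^\eps>\lambda$ contribute at most $C\eps^2\lambda^{-1/2}$. The number of remaining terms is bounded. Each is $o(\eps^2p^2)$ by Proposition~\ref{p:weak}, uniformly in $\theta$, because the functions $g_{k,\theta}$ lie in a compact subset of $L^2(\partial\Omega)$. Let $\lambda\to\infty$.
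\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}\textup{(b)}]
In both cases $\eta\le C\eps$, $p\le C/\eps$ and $\eps^{d/2}\|\phi^0\|\to0$. We first work at unit scale. By \eqref{e:E}, \eqref{e:est1}, \eqref{e:est2} and \eqref{e:W2},
\[
 \|\Gamma_s\phi-\Gamma\phi^0\|_\partial\le C\eps^{3/2}\|g\|_\partial .
\]
Let $r_g\in\cZ$ solve $(r_g,w)=\ip gw_\partial$ on $\cZ$. Since $\cZ\subset\cZ_\delta$ and $\mathfrak a_s(w,w)\le(w,w)$ on $\cZ$, the variational principle for $r$ gives $\eps^{-1}\re\ip rg_\partial\ge(r_g,r_g)-C\eps\|g\|_\partial^2$. Moreover, by \eqref{e:GW} with $\xi=0$,
\[
 \big|\ip{((T-\xi)^{-1}-T^{-1})\Gamma^*g}{\Gamma^*g}\big|\le C\eps\|\phi^0\|\,\|T^{-1}\Gamma^*g\|=o(\eps^{1-d}).
\]
As $f=\Gamma_s\phi+r|_{\partial\Oe}$, these estimates yield
\[
 \eps^{-1}\re\ip fg_\partial\ge(r_g,r_g)-|D|^{-1}\ip{T^{-1}\Gamma^*g}{\Gamma^*g}-o(\eps^{1-d}).
\]
By \eqref{e:Tz}, the difference on the right is the squared distance in $\cZ$ from $r_g$ to the space $\{z_\psi:\psi\in\ell^2(\I)\}$. Every $w\in\cZ$ that vanishes on the retained cells is orthogonal to this space. The difference is therefore at least $|\ip gw_\partial|^2/(w,w)$ for each such $w\ne0$.

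Take $w(y)=\varphi(\eps y)w_0(y)$, where $\varphi$ is smooth and
\[
 w_0(y)=\min\big(1,\dist(y,\overline Y+\I)\big)\,\big(1-\dist(y,\Oe)\big)_+ .
\]
Then $(w,w)\le C_\varphi\eps^{1-d}$. On $\partial\Oe$ we have $w_0\ge\dist(\cdot,\mathcal F)$. On a plane whose normal is not an axis, each coordinate is equidistributed modulo $1$. Hence $\dist(\cdot,\mathcal F)\ge1/(4d)$ on asymptotically at least half of a large disk. By (A) and Lemma~\ref{l:avg}, every weak-$*$ limit $w_*$ of $w_0(\cdot/\eps)|_{\partial\Omega}$ satisfies $w_*\ge1/(8d)$.

Pass to a subsequence along which this limit exists and $\eps^{-1}f\rightharpoonup f_0$ in $L^2(\partial\Omega)$. Unique continuation gives $g_{k_0,\theta}\ne0$, so we can choose $\varphi$ with $\int g_{k_0,\theta}\overline\varphi\,w_*\,d\cH\ne0$. It follows that $\re\ip{f_0}{g_{k_0,\theta}}>0$, and so $f_0\ne0$. By \eqref{e:recip}, $\eps^{-1}(u_\eps^\infty-\widehat u_{k_0}^\infty)\to(P_{k_0}f_0)^\infty\ne0$. Every sequence has such a subsequence, which proves the assertion.
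\end{proof}

\section{Concluding remarks}

The frequencies at which the sound-soft approximation fails are located by the spectrum of the finite capacitance matrix. Replacing this spectrum by that of $L_D$ causes an error which, under (A), exceeds the width of the resonance windows. This is why no detuning needs to be excluded. The sign of the error uses both the symmetry of $D$ and the rule that only complete cells are retained.

Some questions are left open. When (A) fails, Theorem~\ref{t:unif}(c) decides convergence, but we have no purely geometric form of that criterion. Theorem~\ref{t:main}(c) comes without a rate, and we do not prove that the exterior $H^1$ rate is optimal. We do not treat asymmetric inclusions. Finally, Theorem~\ref{t:unif}(a) allows unbounded detunings, but gives no information deep inside the band, where the excluded windows overlap.

\appendix

\section{Two polyhedral examples}\label{s:app}

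\subsection{The cube}

We prove Theorem~\ref{t:sharp}(a). Let $\sigma=\lambda_j$. For
\begin{equation}\label{e:range}
 (N+\tfrac32)^{-1}\le\eps<(N+\tfrac12)^{-1}
\end{equation}
we have $\I=\{-N,\dots,N\}^d$, so the $j$th eigenvalue $t_N$ of $T$ depends only on $N$. The eigenvalues of $L_D$ are $\sum_iA_i(\pi l_i/2)^2$ with integers $l_i\ge1$. Those of $Q$ are $\sum_i4A_i\sin^2(\pi l_i/(4N+4))$ with $1\le l_i\le2N+1$. By \eqref{e:comp},
\[
 t_N\ge\lambda_j(N+1)^{-2}-CN^{-4}.
\]

Define $\sC'$ like $\sC$, but minimize the energy only over $(-N-\frac12,N+\frac12)^d$. Then $\sC'\le\sC$. For $1\le l_i\le2N+1$ put
\[
 q(n)=\prod_i\cos\big(\alpha_i(n_i+N+\tfrac12)\big),\qquad \alpha_i=\pi-\frac{\pi l_i}{2N+1}.
\]
The periodic harmonic lift of $q$ on the full lattice is even across the faces of this cube, so it satisfies the Neumann condition there. Since $\widehat C^\alpha$ is even in each $\alpha_i$, we get $\sC'q=\widehat C^\alpha q$. The min-max principle and \eqref{e:symbol} give
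\[
 t_N\le\lambda_j(N+\tfrac12)^{-2}+CN^{-4}.
\]

Let $\eps_N=\min\{(t_N/\lambda_j)^{1/2},(N+\frac12)^{-1}-N^{-3}\}$. For large $N$ this number satisfies \eqref{e:range} and differs from $(t_N/\lambda_j)^{1/2}$ by $O(N^{-3})$. Therefore $\lambda_j^{\eps_N}=\sigma+O(\eps_N^2)$, and Theorem~\ref{t:unif}(b) supplies the required frequencies.\qed

\subsection{The cross-polytope}

We prove Theorem~\ref{t:sharp}(c). This domain satisfies (A). Let $\mathbb L=\{m\in\Z^d:\sum m_i=0\}$, and say that the cell $n+Y$ belongs to layer $r=-\sum n_i$. Consider the half-crystal with bubbles in the layers $r\ge0$.

\begin{lemma}\label{l:half}
Let $D$ be as in Theorem~\ref{t:sharp}\textup{(c)}. Let $U\in H^1_{\rm loc}$ be real and $\mathbb L$-periodic, equal to a constant $q_r$ on the bubbles of layer $r\ge0$, and harmonic elsewhere. Assume that $U$ grows at most polynomially, is bounded outside the half-crystal, and satisfies
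\begin{equation}\label{e:half}
 \int_{n+\partial Y}hU\,d\cH=0\qquad\text{whenever }\textstyle\sum n_i\le0 .
\end{equation}
If $\kappa$ is small and $(q_r)\ne0$, then the limit $U_\infty$ of $U$ as $\sum y_i\to+\infty$ is nonzero.
\end{lemma}

\begin{proof}
In this proof $o(1)$ refers to $\kappa\to0$, and $C$ is independent of $\kappa$. Let $M_r$ be the supremum of $|U|$ over all layers of index at most $r$, including the negative ones. Put $\|q\|_*=\max_r10^{-r}|q_r|$.

The function $(|U|-\max_{r'\le r+3d}|q_{r'}|)_+$ is periodic, bounded and subharmonic in the layers up to $r+3d$. Its supremum over the layers up to $r+2d$ is attained on the boundary of their union. In a ball of radius $\frac12$ about such a point, it vanishes outside a set of volume $O(\kappa)$. The mean value inequality gives
\[
 M_r\le\max_{r'\le r+3d}|q_{r'}|+C\kappa M_{r+3d},\qquad r\ge0 .
\]
Since the growth is polynomial, it follows that $M_r\le C10^r\|q\|_*$.

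Comparison with affine functions gives $\kappa h\le1$, while $\int_{\partial Y}h=\int|\nabla V|^2\ge2d(1-2\kappa)^{d-1}/\kappa$. Hence $\kappa h\to1$ in $L^1(\partial Y)$. A face between layers $r$ and $r+1$ is the middle of a flat gap of width $2\kappa$. By the maximum principle in the gap, $U=\frac12(q_r+q_{r+1})+o(1)M_{r+1}$ locally uniformly on the open face. An exposed face is at distance $\kappa$ from a flat side of a bubble, so there $U=q_0+o(1)M_0$ locally uniformly. Thus \eqref{e:half} gives
\[
 3q_0+q_1=o(1)M_1,\qquad q_{r-1}+2q_r+q_{r+1}=o(1)M_{r+1}\quad(r\ge1).
\]
Consequently $10^{-r}|q_r|\le(0.31+o(1))\|q\|_*$ for $r\ge1$, and so $\|q\|_*=|q_0|\ne0$.

Finally, $U_\infty$ is the average of $U$ over the exposed faces with respect to harmonic measure from infinity. This measure is independent of $\kappa$ and gives no mass to the edges of the faces. Hence $U_\infty=q_0(1+o(1))$.
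\end{proof}

We claim that, for fixed $j$, no subsequence of $\gamma_j^\eps$ converges weakly to zero. Write $\phi=\phi_j^\eps$ and pass to a subsequence with $u^\eps\to u^0$. Near the center $x_0$ of the facet $\{\sum x_i=1\}$, the function $u^0$ is smooth up to the boundary. By unique continuation, $\partial_\nu u^0$ does not vanish identically there. Choose a smooth real $\varphi$ supported near $x_0$ with $\int_{\partial\Omega}\varphi\,\partial_\nu u^0\,d\cH\ne0$.

Let $n^0$ be a site in the outermost layer of the array with $\eps n^0\to x_0$, and define
\[
 U^\eps(y)=(-1)^{n^0}\eps^{d/2-2}\sum_{m\in\mathbb L}\varphi\big(\eps(n^0+m)\big)\,U_{S\phi}(n^0+m+y).
\]
The sum has $O(\eps^{1-d})$ terms, so its coefficients have $\ell^2$ norm $O(\eps^{-3/2})$. Recall that $[\phi]_2\le C\eps^{3/2}$. Summing second differences in direction $e_1$, we see that the $\ell^2$ norm of $\phi$ on the part of layer $r$ near $x_0$ is at most $C(1+r)^2\eps^{3/2}$. Together with \eqref{e:resid} and \eqref{e:trace}, this shows that a subsequence of $U^\eps$ converges weakly in $H^1_{\rm loc}$ to a function $U$ of polynomial growth, with finite exterior energy per period. The limit is $\mathbb L$-periodic because $\varphi$ is smooth. It is constant on the bubbles and harmonic elsewhere. In particular, it is bounded outside the half-crystal, and its mean over every exterior plane parallel to the facet is $U_\infty$.

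Polarizing \eqref{e:Tz} gives, for $n\in\I$,
\[
 \int_{n+\partial Y}hU_{S\phi}\,d\cH=|D|(ST\phi)(n)=|D|\eps^2\lambda_j^\eps(S\phi)(n).
\]
Hence $U$ satisfies \eqref{e:half}. By Lemma~\ref{l:eig}, the $\ell^2$ norm of $\phi-J^*u^\eps$ on the part of layer $r$ near $x_0$ is at most $C(1+r)^{1/2}\eps^{3/2}$. Taylor expansion of $u^\eps$ at the facet therefore gives
\[
 (-1)^rq_r=-c\,r\int_{\partial\Omega}\varphi\,\partial_\nu u^0\,d\cH+O\big((1+r)^{1/2}\big),
\]
so $(q_r)\ne0$. Decomposing the facet into periods of $\mathbb L$ and using Lemma~\ref{l:half}, we obtain $|\int_{\partial\Omega}\varphi\gamma_j^\eps\,d\cH|\to c|U_\infty|>0$. This proves the claim.

By the claim and \eqref{e:recip}, $\liminf_{\eps\to0}\sup_\theta|\int g_{k,\theta}\gamma_j^\eps\,d\cH|>0$. Keeping one term in \eqref{e:modal} gives
\[
 \sup_\theta\eps^{d/2}\|\phi^0\|\ge\frac{c\eps}{|\lambda_j^\eps-\vs|}.
\]
If $\sigma\notin\spec(L_D)$, take $j=1$. If $\sigma=\lambda_j$, then $|\lambda_j^\eps-\vs|\le C\eps$. In both cases Theorem~\ref{t:sharp}(c) follows from \eqref{e:est3} and \eqref{e:int}.\qed

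\end{document}
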